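\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\df}{\colon}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\pdim}{\operatorname{proj.dim}}
\newcommand{\dimv}{\underline{\dim}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Cok}}
\newcommand{\irr}{\operatorname{Irr}}
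\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\bil}[1]{\langle #1\rangle}

\begin{document}

\title[Reduction of almost all $\tau$-regular components]
{Almost all $\tau$-regular components reduce to projective dimension at most one}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bobi\'nski and Schr\"oer showed that a generically $\tau$-regular component
has projective dimension at most one over some factor algebra precisely when
its presentations of maximal rank are additive.
We prove that, over any finite-dimensional algebra, additivity holds for all
$g$-vectors outside finitely many affine subspaces of codimension two, and
that finitely many explicit factor algebras suffice for the reduction.
Codimension two is optimal, even for indecomposable components.
We extend the reduction theorem to arbitrary classes of modules and compute
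the eventual failure of additivity along every ray.
Monomial algebras have no exceptions at all.
An algebra is $E$-tame if and only if none of its one-point coextensions has
an exception.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\numberwithin{equation}{section}
\tableofcontents

\parskip2mm


\section{Introduction and main results}\label{sec:intro}


We fix an algebraically closed field $K$ of any characteristic and a basic
finite-dimensional $K$-algebra $A$.
Let $1 = e_1 + \cdots + e_n$ be a decomposition into primitive orthogonal
idempotents, and put $P(i) := Ae_i$.
The classes $[P(i)]$ identify $K_0(\proj(A))$ with $\Z^n$.

\subsection{Additivity and reduction}
For $P_1,P_0 \in \proj(A)$ we write $r(P_1,P_0)$ for the largest rank of a
homomorphism $P_1 \to P_0$.
Call the pair $(P_1,P_0)$ \emph{additive} if
$$
r(P_1^t,P_0^t) = t \cdot r(P_1,P_0)
\text{\quad for all } t \ge 1.
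$$
The \emph{$g$-vector} of this pair, and of each map $P_1 \to P_0$, is
$[P_1]-[P_0]$.

A module $M \in \md(A)$ is \emph{$\tau$-regular} if the local dimension of
the module variety at $M$ exceeds the dimension of the orbit of $M$ by exactly
$\dim \Hom_A(M,\tau_A(M))$.
Such a module lies on a unique irreducible component.
The components obtained in this way are the \emph{(generically)
$\tau$-regular components}, and they form the set $\irr^\tau(A)$.
For $\cZ \in \irr^\tau(A)$ let $g(\cZ)$ be the $g$-vector of the minimal
projective presentation of a generic module in $\cZ$, and let $\pdim_A(\cZ)$
be the smallest projective dimension of a module in $\cZ$.

Our starting point is the following result of Bobi\'nski and Schr\"oer.

\begin{Thm}[{\cite[Theorem~1.5 and Corollary~1.13]{BS26}}]\label{thm:BS26}
Let $\cZ \in \irr^\tau(A)$, and let $P_1 \to P_0$ be the minimal projective
presentation of a generic module in $\cZ$.
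These conditions are equivalent:
\begin{itemize}\itemsep2mm

\item[(i)]
$(P_1,P_0)$ is additive;

\item[(ii)]
Some ideal $I$ of $A$ satisfies $I\cZ = 0$ and $\pdim_{A/I}(\cZ) \le 1$.

\end{itemize}
\end{Thm}

If (ii) holds, we say that $\cZ$ \emph{reduces to projective dimension at
most one}.
Bobi\'nski and Schr\"oer verify (i) for $\tau$-tilting finite algebras, for
tame algebras, and for algebras whose $\tau$-regular modules all have
projective dimension at most one \cite[Theorem~1.7]{BS26}.
They also give one example where it fails.
We show that (i) holds for almost all components of an arbitrary algebra, and
we find the exact order of magnitude of the possible exceptions.

\subsection{The defect of a $g$-vector}\label{subsec:defect}
For a right $A$-module $X$ put $\dimv(X) := (\dim Xe_i)_i$ and
$$
\bil{g,X} := \sum_{i=1}^n g_i \dim Xe_i
\qquad (g \in \Z^n).
$$
Thus $\bil{[P],X} = \dim X \otimes_A P$ for $P \in \proj(A)$.
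A map $f\df P_1 \to P_0$ in $\proj(A)$ induces a linear map
$X(f)\df X \otimes_A P_1 \to X \otimes_A P_0$.
Define
\begin{align*}
k(g,X) &:= \min\{ \dim \Ker X(f) \mid f \text{ has $g$-vector } g \},
\\
\varphi(g,X) &:= \max\{ \bil{g,U} \mid U \text{ is a submodule of } X \},
\\
d(g,X) &:= k(g,X) - \varphi(g,X).
\end{align*}
The function $\varphi(-,X)$ is Fei's tropical $F$-polynomial \cite{F23}.
We call $d(g,X)$ the \emph{defect}; it is never negative.
When several algebras are present, we write $k_A$, $\varphi_A$ and $d_A$.

We are mostly concerned with the right module $X = A$.
The elements of
$$
\Exc(A) := \{ g \in \Z^n \mid d(g,A) > 0 \}
$$
are the \emph{exceptional $g$-vectors}.
A pair $(P_1,P_0)$ is additive if and only if its $g$-vector is not
exceptional, see Corollary~\ref{cor:multiples}.

Among the right ideals $U$ with $\bil{g,U} = \varphi(g,A)$ there is a smallest
one $I_g^-$ and a largest one $I_g$.
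Both are two-sided ideals, and only finitely many of them occur as $g$
varies, see Lemma~\ref{lem:ideals}.
Finally, set
$$
m := \max_{1 \le i \le n} \dim e_iA
\text{\quad and \quad}
s_A := \lceil m^2/4 \rceil.
$$

\subsection{Main results}
The first theorem needs no assumption on $A$.

\begin{Thm}\label{thm:main}
\quad
\begin{itemize}\itemsep2mm

\item[(i)]
Let $\cZ \in \irr^\tau(A)$ and $g = g(\cZ)$.
If $g \notin \Exc(A)$, then
$$
I_g\cZ = 0
\text{\quad and \quad}
\pdim_{A/I_g}(\cZ) \le 1.
$$

\item[(ii)]
$\Exc(A)$ lies in a finite union of affine subspaces of codimension two.
More precisely, for each $g \in \Exc(A)$ there are linearly independent
$\alpha,\beta \in \N^n$, with coordinate sums at most $m$, such that
$$
0 < |g \cdot \alpha| < m^2/4
\text{\quad and \quad}
|g \cdot \beta| < m^2.
$$

\item[(iii)]
$\Exc(A)$ is a finite union of sets
$g_0 + \N h_1 + \cdots + \N h_\ell$ with $g_0,h_i \in \Z^n$ and
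$0 \le \ell \le n-2$.

\end{itemize}
\end{Thm}

\begin{Cor}\label{cor:count}
Let $n \ge 2$.
Among the $\cZ \in \irr^\tau(A)$ with $g(\cZ) \in [-R,R]^n$, only
$O(R^{n-2})$ do not reduce to projective dimension at most one.
In particular, an algebra with two simple modules has only finitely many such
components.
\end{Cor}

One might hope for a smaller exponent, or for finiteness once decomposable
components are discarded.
Both hopes are ruled out by the next result.

\begin{Thm}\label{thm:sharp}
For each $n \ge 2$ there is a connected algebra $A$ with $n$ simple modules
such that, for all integers $R \ge 1$, at least $\binom{R+n-3}{n-2}$
indecomposable $\cZ \in \irr^\tau(A)$ with $g(\cZ) \in [-R,R]^n$ do not reduce
to projective dimension at most one.
\end{Thm}

The infinite families in $\Exc(A)$ are governed by the subquotients
$I_h/I_h^-$ of $A$.

\begin{Thm}\label{thm:ray}
Let $h \in \Z^n$ and $W := I_h/I_h^-$.
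There is a homomorphism $A \to \Lambda$ to a finite-dimensional algebra, and
an extension of the right action on $W$ to $\Lambda$, with the following
properties:
\begin{itemize}\itemsep2mm

\item[(i)]
The $\Lambda$-submodules of $W$ are the $A$-submodules $U$ with
$\bil{h,U} = 0$;

\item[(ii)]
Let $\pi\df K_0(\proj(A)) \to K_0(\proj(\Lambda))$ be the induced map.
For each $g \in \Z^n$ and all large $t$ we have
\begin{align*}
k_A(g+th,A) &= \bil{g+th,I_h^-} + k_\Lambda(\pi(g),W),
\\
d_A(g+th,A) &= d_\Lambda(\pi(g),W).
\end{align*}

\end{itemize}
\end{Thm}

In particular, $r(Q_1 \oplus P_1^t,Q_0 \oplus P_0^t)$ is eventually an affine
linear function of $t$, for any four projective modules.

Next, we pass from a single component to an arbitrary class of modules.
Observe that $I \otimes_A M = 0$ implies $IM = 0$.

\begin{Thm}\label{thm:classes}
For a class $\cX$ of modules in $\md(A)$ these conditions are equivalent:
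\begin{itemize}\itemsep2mm

\item[(i)]
Every finite direct sum of modules from $\cX$, with repetitions allowed, is
$\tau$-regular;

\item[(ii)]
There is an ideal $I$ of $A$ such that
$$
I \otimes_A M = 0
\text{\quad and \quad}
\pdim_{A/I}(M) \le 1
\text{\quad for all } M \in \cX;
$$

\item[(iii)]
Condition (ii) holds for one of the finitely many ideals $I_g$.

\end{itemize}
\end{Thm}

The theorem becomes false if $I \otimes_A M = 0$ is weakened to $IM = 0$, see
Section~\ref{subsec:sharp}.

Suppose that $g(\cZ) \notin \Exc(A)$.
Let $\cZ_t$ be the component containing $M^t$ for $M$ generic in $\cZ$, and
let $I_{\cZ_t}$ be its annihilator.
The ideal used in \cite[Theorem~1.12]{BS26} is the stable value
$I_{\cZ_\infty}$ of these annihilators, reached at some index $s(\cZ)$.
We identify this ideal and bound the index independently of $\cZ$.

\begin{Prop}\label{prop:annihilator}
Let $\cZ \in \irr^\tau(A)$ with $g = g(\cZ) \notin \Exc(A)$.
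Then $I_{\cZ_t} = I_g$ for all $t \ge s_A$.
\end{Prop}

The last two theorems enlarge the list in \cite[Theorem~1.7]{BS26}.

\begin{Thm}\label{thm:monomial}
If $A$ is a monomial algebra, then $\Exc(A) = \varnothing$.
\end{Thm}

For $f,f' \in \Hom_A(P_1,P_0)$ let
$$
E(f,f') := \Hom_A(P_1,P_0)/(\End_A(P_0)f + f'\End_A(P_1)).
$$
Write $g = [P_1]-[P_0]$, where $P_1$ and $P_0$ have no common non-zero direct
summand.
Following \cite{DF15, AI24}, we call $g$ \emph{tame} if $E(f,f') = 0$ for some
$f$ and $f'$.
The algebra $A$ is \emph{$E$-tame} if all $g$ are tame.
Tame algebras and $\tau$-tilting finite algebras are $E$-tame, see
\cite[Section~1]{AI24}.
The \emph{one-point coextensions} of $A$ are the algebras
$$
[X]A := \begin{pmatrix} K & X \\ 0 & A \end{pmatrix},
$$
where $X$ is a right $A$-module.
We write their $g$-vectors as $(c,g) \in \Z \times \Z^n$.

\begin{Thm}\label{thm:tame}
For $g \in \Z^n$ these conditions are equivalent:
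\begin{itemize}\itemsep2mm

\item[(i)]
$g$ is tame;

\item[(ii)]
$d(g,X) = 0$ for all right $A$-modules $X$;

\item[(iii)]
$(c,g) \notin \Exc([X]A)$ for all $X$ and all $c \in \Z$.

\end{itemize}
Hence $A$ is $E$-tame if and only if $\Exc([X]A) = \varnothing$ for all $X$.
\end{Thm}

So every $g$-vector which is not tame leads to a failure of additivity.
This supplies the larger classes of examples asked for in
\cite[Section~4.4]{BS26}.

\subsection{Earlier work}
The general results that we know of concern multiples of $g$.
Fei \cite[Theorem~1.3]{F23} proved in characteristic zero that
$d(tg,X) = 0$ for some $t \ge 1$, extending work of Crawley-Boevey
\cite{CB96} on quivers.
Asai and Iyama \cite[Theorem~1.5]{AI24} obtained the corresponding statement
for torsion classes.
Recently, Fei \cite[Appendix~B]{F26} showed that one multiple works for all
$g$, by using subadditivity on the cones where $\varphi(-,X)$ is linear.
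We borrow this idea in Section~\ref{subsec:shape}.
The limit of $r(P_1^t,P_0^t)/t$ is also the non-commutative rank of the matrix
space $\Hom_A(P_1,P_0)$, for which we refer to \cite{IQS17, DM17}.
These results already imply a positive answer to
\cite[Question~1.8]{BS26}, which asks whether some $(P_1^s,P_0^s)$ is
additive.
We recover this answer in Corollary~\ref{cor:multiples}.
We claim no novelty for it, and we do not claim that the constants involving
$m$ are optimal.

What is new in Theorem~\ref{thm:main} is that no multiple is taken.
Its proof applies to every module $X$, and it shows that Fei's theorem holds
with $t = 1$ outside codimension two (Theorem~\ref{thm:shape}).
The dimension count in Lemma~\ref{lem:count} is of the kind used in
\cite{CB96}, and, for effective bounds on multiples, in \cite{BDF22}.
Lemma~\ref{lem:ideals} is a standard fact on submodule polytopes
\cite[Section~3]{BKT14}.
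The implication (i) $\implies$ (ii) of Theorem~\ref{thm:tame} is due to Fei
\cite{F23}, see also \cite[Theorem~1.5]{AI24}; our contribution is the
converse.

\subsection{Conventions}
All modules are finite-dimensional.
The categories $\md(A)$ and $\proj(A)$ consist of left modules, while the
letters $S,U,W,X,Y$ stand for right modules.
Maps and paths are composed from right to left.
We put $D := \Hom_K(-,K)$ and $\N := \{0,1,2,\ldots\}$.
The projective variety of submodules of $X$ with dimension vector $\gamma$ is
$\Gr_\gamma(X)$.
A component is \emph{indecomposable} if the indecomposable modules are dense
in it.

\subsection{Organization of the article}
Section~\ref{sec:preliminary} collects the facts we need.
In Section~\ref{sec:exceptional} we prove Theorem~\ref{thm:main}(ii),(iii) and
Theorem~\ref{thm:ray}.
Section~\ref{sec:reduction} establishes Theorem~\ref{thm:main}(i),
Corollary~\ref{cor:count}, Theorem~\ref{thm:classes} and
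Proposition~\ref{prop:annihilator}.
Theorems~\ref{thm:monomial}, \ref{thm:tame} and \ref{thm:sharp} are proved in
Section~\ref{sec:examples}.


\section{Preliminaries}\label{sec:preliminary}


\subsection{Presentations of $\tau$-regular modules}
We use two known theorems.

\begin{Thm}[{\cite[Theorem~1.1]{BS25}}]\label{thm:BS25}
The cokernel of a map $P_1 \to P_0$ of rank $r(P_1,P_0)$ is $\tau$-regular.
Conversely, the minimal projective presentation $P_1 \to P_0$ of a
$\tau$-regular module has rank $r(P_1,P_0)$.
\end{Thm}

\begin{Thm}[{Plamondon \cite{P13}, see also \cite[Section~5]{BS25}}]
\label{thm:P13}
For $P_1,P_0 \in \proj(A)$ there is a component
$\cZ(P_1,P_0) \in \irr^\tau(A)$ which contains the cokernels of all maps
$P_1 \to P_0$ of maximal rank.
For each dense open set $\cU$ of such maps, the modules isomorphic to some
$\Coker(f)$ with $f \in \cU$ are dense in $\cZ(P_1,P_0)$.
Moreover, $\cZ \mapsto g(\cZ)$ is injective on $\irr^\tau(A)$.
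\end{Thm}

\subsection{Generic kernels}
Let $f\df P_1 \to P_0$ have $g$-vector $g$.
Then $\Coker X(f) \cong X \otimes_A \Coker(f)$ and
\begin{equation}\label{eq:euler}
\dim \Ker X(f) - \dim \Coker X(f) = \bil{g,X}.
\end{equation}
For a submodule $U$ of $X$ the Snake Lemma gives an exact sequence
\begin{equation}\label{eq:snake}
0 \to \Ker U(f) \to \Ker X(f) \to \Ker (X/U)(f) \to \Coker U(f).
\end{equation}

\begin{Lem}\label{lem:basic}
Let $g,h \in \Z^n$, and let $U$ be a submodule of $X$.
\begin{itemize}\itemsep2mm

\item[(i)]
For every pair $(P_1,P_0)$ with $g$-vector $g$, the equality
$\dim \Ker X(f) = k(g,X)$ holds on a dense open subset of $\Hom_A(P_1,P_0)$.
In particular,
$$
r(P_1,P_0) = \dim P_1 - k(g,A).
$$

\item[(ii)]
$d(g,X) \ge 0$.

\item[(iii)]
$k(g+h,X) \le k(g,X) + k(h,X)$.

\item[(iv)]
$k(g,X) \le k(g,U) + k(g,X/U)$.

\item[(v)]
$d(g,X \oplus Y) = d(g,X) + d(g,Y)$.

\end{itemize}
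\end{Lem}

\begin{proof}
For a fixed pair, $\dim \Ker X(f)$ is minimal on a dense open subset.
A generic map $P_1 \oplus P \to P_0 \oplus P$ has an invertible component
$P \to P$, so it is isomorphic to some $f \oplus 1_P$.
Hence adding $P$ to both modules does not change the minimum, and (i) follows.

By \eqref{eq:euler} and \eqref{eq:snake} we have
$\dim \Ker X(f) \ge \dim \Ker U(f) \ge \bil{g,U}$, which is (ii).
For (iii) take direct sums of maps, and for (iv) apply \eqref{eq:snake} to a
generic $f$.
By (i), $k(g,-)$ is additive on direct sums.
So is $\varphi(g,-)$, because every submodule of $X \oplus Y$ is an extension
of a submodule of $Y$ by a submodule of $X$.
\end{proof}

With $\bil{[P],X} = \dim X \otimes P$, the definitions of $k,\varphi,d$ and
Lemma~\ref{lem:basic} also apply to algebras which are not basic, such as the
algebra $\Lambda$ in Theorem~\ref{thm:ray}.

\subsection{The ideals $I_g$}
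Call a submodule $U$ of $X$ \emph{$g$-maximal} if $\bil{g,U} = \varphi(g,X)$.

\begin{Lem}\label{lem:ideals}
There is a smallest $g$-maximal right ideal $I_g^-$ and a largest one $I_g$.
They are two-sided, and the set $\{ I_g^-, I_g \mid g \in \Z^n \}$ is finite.
\end{Lem}

\begin{proof}
Since $\bil{g,U+U'} + \bil{g,U \cap U'} = \bil{g,U} + \bil{g,U'}$, sums and
intersections of $g$-maximal right ideals are $g$-maximal.
This gives $I_g^-$ and $I_g$, and it shows that each of them is the only right
ideal with its dimension vector.
So there are finitely many of them, and they are stable under left
multiplication by units.
The units span $A$.
\end{proof}


\section{Exceptional $g$-vectors}\label{sec:exceptional}


\subsection{A dimension count}
\quad
\begin{Lem}\label{lem:count}
For all $g$ and $X$ there is a submodule $U$ of $X$ with
$$
k(g,X) \le \bil{g,U} + \dim U \cdot \dim X/U.
$$
\end{Lem}

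\begin{proof}
Choose $P_1 = \bigoplus_a Ae_{i_a}$ and $P_0 = \bigoplus_b Ae_{j_b}$ with
$g$-vector $g$, and let $H := \Hom_A(P_1,P_0)$.
An element of $H$ is a matrix $(f_{ab})$ with $f_{ab} \in e_{i_a}Ae_{j_b}$, an
element of $X \otimes_A P_1$ is a tuple $x = (x_a)$ with $x_a \in Xe_{i_a}$,
and
$$
X(f)(x) = \Big( \sum_a x_af_{ab} \Big)_b.
$$
Consider the variety $\Omega := \{ (f,x) \mid X(f)(x) = 0 \}$.
Projecting to $H$ shows
$$
\dim \Omega \ge \dim H + k(g,X).
$$

Now project to $X \otimes_A P_1$.
Let $U_x := \sum_a x_aA$.
The linear map $f \mapsto X(f)(x)$ has image
$\bigoplus_b U_xe_{j_b} = U_x \otimes_A P_0$.
Thus the fibre of $\Omega$ over $x$ has dimension
$\dim H - \dim U_x \otimes_A P_0$.

Fix the dimension vector $\gamma$ of a submodule $U$.
The $x$ with $\dimv(U_x) = \gamma$ form a locally closed set.
It is contained in the image of the vector bundle
$$
\{ (U',x) \mid U' \in \Gr_\gamma(X),\; x \in U' \otimes_A P_1 \}
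$$
over $\Gr_\gamma(X)$, so its dimension is at most
$\dim \Gr_\gamma(X) + \dim U \otimes_A P_1$.
The part of $\Omega$ above this set therefore has dimension at most
$$
\dim H + \bil{g,U} + \dim \Gr_\gamma(X).
$$
Finitely many such parts cover $\Omega$, and
$\dim \Gr_\gamma(X) \le \dim U \cdot \dim X/U$.
\end{proof}

\subsection{Two equations for an exceptional vector}
The following proposition is the key step.
We apply Lemma~\ref{lem:count} to the stable factors of $X$ rather than to $X$
itself.

\begin{Prop}\label{prop:key}
Let $\dim X \le N$ and $d(g,X) > 0$.
Then $X$ has subquotients $Y$ and $S$ with linearly independent dimension
vectors such that
$$
0 < |\bil{g,Y}| < N^2/4
\text{\quad and \quad}
|\bil{g,S}| < N^2.
$$
\end{Prop}

\begin{proof}
The \emph{slope} of a non-zero module $S$ is $\mu(S) := \bil{g,S}/\dim S$.
Call $S$ \emph{stable} if $\mu(U) < \mu(S)$ for all submodules $U \ne 0,S$.
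In this case $\varphi(g,S) = \max\{0,\bil{g,S}\}$.

Construct a filtration
$0 = X_0 \subset X_1 \subset \cdots \subset X_p = X$ as follows.
Among the non-zero submodules of $X/X_{i-1}$ of maximal slope, let
$S_i = X_i/X_{i-1}$ be one of minimal dimension.
The $S_i$ are stable, and $\mu(X_{i+1}/X_{i-1}) \le \mu(S_i)$ gives
$\mu(S_{i+1}) \le \mu(S_i)$.
Hence the factors of positive slope are $S_1,\ldots,S_q$ for some $q \ge 0$,
and
$$
\varphi(g,X) \ge \bil{g,X_q} = \sum_{i=1}^p \varphi(g,S_i).
$$
With Lemma~\ref{lem:basic}(iv) we get $d(g,X) \le \sum_i d(g,S_i)$.
So $d(g,S) > 0$ for some $S = S_i$.

By Lemma~\ref{lem:count} there is a submodule $U$ of $S$ such that
$$
\bil{g,U} + uv > \max\{0,\bil{g,S}\},
\text{\quad where } u := \dim U,\; v := \dim S/U.
$$
This inequality excludes $U = 0$ and $U = S$.
Therefore $\mu(U) < \mu(S) < \mu(S/U)$.

If $\mu(S) \le 0$, put $Y := U$.
From $\bil{g,U} > -uv$ we obtain
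$$
-v < \mu(Y) < \mu(S) \le 0.
$$
If $\mu(S) > 0$, put $Y := S/U$.
From $\bil{g,S/U} < uv$ we obtain
$$
0 < \mu(S) < \mu(Y) < u.
$$
In both cases $0 < |\bil{g,Y}| < uv \le N^2/4$ and $|\mu(S)| < N$, so
$|\bil{g,S}| < N^2$.
As $Y$ and $S$ have different slopes, their dimension vectors are not
proportional.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
If $d(g,A) > 0$, then $d(g,e_iA) > 0$ for some $i$ by
Lemma~\ref{lem:basic}(v).
Apply Proposition~\ref{prop:key} to $X = e_iA$ and $N = m$, and take
$\alpha := \dimv(Y)$ and $\beta := \dimv(S)$.
There are finitely many possibilities for $\alpha$ and $\beta$ and for the
integers $g \cdot \alpha$ and $g \cdot \beta$.
\end{proof}

\begin{Cor}\label{cor:multiples}
\quad
\begin{itemize}\itemsep2mm

\item[(i)]
$d(tg,X) = 0$ for all $g$ and all $t \ge (\dim X)^2/4$.

\item[(ii)]
Let $(P_1,P_0)$ have $g$-vector $g$.
Then
$$
r(P_1^t,P_0^t) \le t \cdot (\dim P_1 - \varphi(g,A))
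$$
for all $t \ge 1$, with equality for $t \ge s_A$.
The pair is additive if and only if $g \notin \Exc(A)$.

\end{itemize}
\end{Cor}

\begin{proof}
If $\bil{tg,Y} \ne 0$, then $|\bil{tg,Y}| \ge t$.
So (i) follows from Proposition~\ref{prop:key}.
Applied to the modules $e_iA$, it gives $d(tg,A) = 0$ for $t \ge s_A$.
By Lemma~\ref{lem:basic}(i),
$$
r(P_1^t,P_0^t) = t \cdot (\dim P_1 - \varphi(g,A)) - d(tg,A).
$$
This proves the first part of (ii).
The second part follows, because $r(P_1^t,P_0^t) \ge t \cdot r(P_1,P_0)$.
\end{proof}

\subsection{The shape of the exceptional set}\label{subsec:shape}
Theorem~\ref{thm:main}(iii) follows from the case $X = A$ of the next result.

\begin{Thm}\label{thm:shape}
Let $X$ be a right $A$-module.
Then $\Z^n$ is a finite union of sets $g_0 + \N h_1 + \cdots + \N h_\ell$,
with linearly independent $h_i$, on each of which $d(-,X)$ is constant.
Whenever this constant is non-zero, we have $\ell \le n-2$.
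\end{Thm}

\begin{proof}
The function $\varphi(-,X)$ is a maximum of finitely many integral linear
forms.
Hence $\R^n$ is a finite union of rational polyhedral cones on which it is
linear.
By Carath\'eodory's theorem we may assume that each of these cones $C$ is
generated by linearly independent vectors $h_1,\ldots,h_p \in \Z^n$.
After replacing them by multiples, Corollary~\ref{cor:multiples}(i) gives
$d(h_i,X) = 0$.

The set $C \cap \Z^n$ is the union of the sets $g_0 + \sum_i \N h_i$, where
$g_0$ runs through the finitely many lattice points in $\sum_i [0,1)h_i$.
Fix $g_0$, and define
$$
\delta\df \N^p \to \N, \qquad
\delta(a) := d\Big(g_0 + \sum_i a_ih_i,X\Big).
$$
By Lemma~\ref{lem:basic}(iii) and the linearity of $\varphi(-,X)$ on $C$, the
function $\delta$ is weakly decreasing in each variable.
By Dickson's Lemma, each of the sets $\{ a \mid \delta(a) \le j \}$ with
$0 \le j \le \delta(0)$ has finitely many minimal elements.
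Let $T$ bound all their coordinates.
Then $\delta(a)$ depends only on the numbers $\min\{a_i,T\}$.
Prescribing these numbers divides $g_0 + \sum_i \N h_i$ into finitely many
sets of the required form.

A set of this form with $\ell$ generators is Zariski dense in an affine
subspace of dimension $\ell$.
If the defect is positive on it, then by Proposition~\ref{prop:key} it lies in
a finite union of affine subspaces of dimension $n-2$.
Thus $\ell \le n-2$.
\end{proof}

\subsection{The defect along a ray}
The construction of $\Lambda$ imitates the rational closure in Cohn's theory
of localization \cite[Chapter~7]{C06}.

\begin{proof}[Proof of Theorem~\ref{thm:ray}]
Write $g_t := g + th$.

\noindent
{\bf Step 1}: Reduction to $W$.

Every non-zero submodule $U$ of $A/I_h$ has $\bil{h,U} < 0$, and every proper
submodule $U$ of $I_h^-$ has $\bil{h,U} < \bil{h,I_h^-}$.
For large $t$, Lemma~\ref{lem:count} and Lemma~\ref{lem:basic}(ii) therefore
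give
$$
k(g_t,A/I_h) = 0
\text{\quad and \quad}
k(g_t,I_h^-) = \bil{g_t,I_h^-}.
$$
So for a generic $f$ with $g$-vector $g_t$, the map $(A/I_h)(f)$ is injective
and $I_h^-(f)$ is surjective.
Two applications of \eqref{eq:snake} yield
\begin{equation}\label{eq:ray1}
k(g_t,A) = \bil{g_t,I_h^-} + k(g_t,W).
\end{equation}
For large $t$ every $g_t$-maximal right ideal is $h$-maximal, and thus lies
between $I_h^-$ and $I_h$.
Hence
\begin{equation}\label{eq:ray2}
\varphi(g_t,A) = \bil{g_t,I_h^-} +
\max\{ \bil{g,U} \mid U \subseteq W,\; \bil{h,U} = 0 \}.
\end{equation}

\noindent
{\bf Step 2}: Construction of $\Lambda$.

Let $\Sigma$ be the class of maps $\sigma\df R_1 \to R_0$ in $\proj(A)$ with
$g$-vector in $\N h$ such that $W(\sigma)$ is bijective.
We have $\varphi(h,W) = \bil{h,W} = 0$.
By Corollary~\ref{cor:multiples}(i), $\Sigma$ contains a map with $g$-vector
$th$ for every $t \ge (\dim W)^2/4$.

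For $Q_1,Q_0 \in \proj(A)$, call a linear map
$F\df W \otimes_A Q_1 \to W \otimes_A Q_0$ \emph{rational} if
\begin{equation}\label{eq:schur}
F = W(a) - W(b)W(\sigma)^{-1}W(c)
\end{equation}
for some homomorphism
$$
f = \begin{pmatrix} \sigma & c \\ b & a \end{pmatrix}
\df R_1 \oplus Q_1 \to R_0 \oplus Q_0
$$
with $\sigma \in \Sigma$.
Gaussian elimination then gives $\Ker F \cong \Ker W(f)$.

Linear combinations of rational maps are rational, since $\Sigma$ is closed
under direct sums.
So are compositions.
Indeed, after expanding a product of two expressions \eqref{eq:schur}, the
only term to be checked contains a factor
$W(\sigma')^{-1}W(y)W(\sigma)^{-1}$.
This factor is the upper right block of $W(\sigma'')^{-1}$, where
$$
\sigma'' := \begin{pmatrix} \sigma' & -y \\ 0 & \sigma \end{pmatrix}
\in \Sigma.
$$
Thus the rational endomorphisms of $W = W \otimes_A A$ form a subalgebra of
$\End_K(W)$.
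Let $\Lambda$ be its opposite algebra (the zero algebra if $W = 0$).
Then $W$ is a faithful right $\Lambda$-module, and the action of $A$ defines a
homomorphism $A \to \Lambda$.

\noindent
{\bf Step 3}: Proof of (i).

Let $U$ be an $A$-submodule of $W$, and let $\sigma \in \Sigma$.
The map $U(\sigma)$ is injective.
If $\bil{h,U} = 0$, it is bijective by \eqref{eq:euler}, and so $U$ is stable
under $\Lambda$.
Conversely, let $U$ be stable under $\Lambda$.
The components $We_i \to We_j$ of $W(\sigma)^{-1}$ are given by elements of
$\Lambda$, so $U(\sigma)$ is bijective.
Taking $\sigma$ with $g$-vector $th$ for some $t \ge 1$, we get
$\bil{h,U} = 0$.

\noindent
{\bf Step 4}: Proof of (ii).

Since $W$ is faithful, every simple right $\Lambda$-module $S$ is a
composition factor of $W$.
By (i) we get $\bil{\pi(h),S} = \bil{h,S} = 0$ for all such $S$, that is,
$\pi(h) = 0$.
If $f$ has $g$-vector $g_t$, then $\Lambda \otimes_A f$ has $g$-vector
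$\pi(g)$ and induces the map $W(f)$.
Thus
$$
k_A(g_t,W) \ge k_\Lambda(\pi(g),W).
$$

For the opposite inequality, write $g = [Q_1]-[Q_0]$.
By Lemma~\ref{lem:basic}(i) there is a $\Lambda$-linear map
$\Lambda \otimes_A Q_1 \to \Lambda \otimes_A Q_0$ such that the induced map
$F\df W \otimes_A Q_1 \to W \otimes_A Q_0$ has a kernel of dimension
$k_\Lambda(\pi(g),W)$.
The components $We_i \to We_j$ of $F$ are given by elements of
$e_i\Lambda e_j$, so $F$ is rational.
Hence $\Ker F \cong \Ker W(f)$ for a map $f$ with $g$-vector $g_{t_0}$, where
$t_0 \in \N$.
Adding direct summands from $\Sigma$ to $f$ shows
$k_A(g_t,W) \le k_\Lambda(\pi(g),W)$ for all $t \ge t_0 + (\dim W)^2/4$.

Now \eqref{eq:ray1} gives the first formula.
By (i), the maximum in \eqref{eq:ray2} equals $\varphi_\Lambda(\pi(g),W)$, and
the second formula follows by subtraction.
\end{proof}


\section{Reduction to projective dimension at most one}\label{sec:reduction}


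\subsection{Reduction of modules}
For an ideal $I$ of $A$ let
$$
\cC(I) := \{ M \in \md(A) \mid I \otimes_A M = 0,\; \pdim_{A/I}(M) \le 1 \}.
$$
This class is closed under finite direct sums and under direct summands.

\begin{Lem}\label{lem:equality}
Let $f\df P_1 \to P_0$ be a map in $\proj(A)$ with $g$-vector $g$ and cokernel
$M$.
Let $I$ be an ideal, and put $B := A/I$.
\begin{itemize}\itemsep2mm

\item[(i)]
$\dim \Ker(f) = \bil{g,I}$ holds if and only if $I \otimes_A M = 0$ and $B(f)$
is injective.

\item[(ii)]
If $f$ is a minimal presentation, then $\dim \Ker(f) = \bil{g,I}$ holds if and
only if $M \in \cC(I)$.

\end{itemize}
\end{Lem}

\begin{proof}
(i):
By \eqref{eq:euler} and \eqref{eq:snake},
$$
\dim \Ker(f) \ge \dim \Ker I(f) = \bil{g,I} + \dim I \otimes_A M.
$$
So both conditions imply $I \otimes_A M = 0$, and we may assume this.
Then \eqref{eq:snake} becomes
$$
0 \to \Ker I(f) \to \Ker(f) \to \Ker B(f) \to 0,
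$$
and the first term has dimension $\bil{g,I}$.

(ii):
Again we may assume $I \otimes_A M = 0$.
Then $B(f)\df P_1/IP_1 \to P_0/IP_0$ is a projective presentation of the
$B$-module $M$.
If it is injective, then $\pdim_B(M) \le 1$.
Conversely, if $\pdim_B(M) \le 1$, then the image of $B(f)$ is projective, and
$\Ker B(f)$ is a direct summand of $P_1/IP_1$.
By the sequence above, this summand is the image of
$\Ker(f) \subseteq \rad(P_1)$.
It lies in the radical of $P_1/IP_1$ and is therefore zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classes}]
The implication (iii) $\implies$ (ii) is trivial.

(ii) $\implies$ (i):
A finite direct sum $M$ of modules from $\cX$ belongs to $\cC(I)$.
Let $f$ be its minimal presentation, with $g$-vector $g$.
Lemma~\ref{lem:equality} gives $\dim \Ker(f) = \bil{g,I} \le k(g,A)$.
So $f$ has maximal rank, and $M$ is $\tau$-regular by Theorem~\ref{thm:BS25}.

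(i) $\implies$ (iii):
Suppose that for each of the finitely many ideals $I$ of the form $I_g$ there
is some $M_I \in \cX$ outside $\cC(I)$.
Then $M := \bigoplus_I M_I$ belongs to none of the classes $\cC(I_g)$.
Let $f$ be the minimal presentation of $M$, with $g$-vector $g$, and put
$t := s_A$.
Since $M^t$ is $\tau$-regular, the direct sum of $t$ copies of $f$ has maximal
rank.
By Corollary~\ref{cor:multiples},
$$
t \cdot \dim \Ker(f) = k(tg,A) = t \cdot \bil{g,I_g}.
$$
Now Lemma~\ref{lem:equality} gives $M \in \cC(I_g)$, a contradiction.
\end{proof}

\subsection{Reduction of components}
\quad
\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Let $M$ be generic in $\cZ$.
Its minimal presentation $f$ has $g$-vector $g$ and maximal rank.
As $g$ is not exceptional, $\dim \Ker(f) = k(g,A) = \bil{g,I_g}$.
Thus $M \in \cC(I_g)$ by Lemma~\ref{lem:equality}.
Being annihilated by $I_g$ is a closed condition, so $I_g\cZ = 0$ and
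$\pdim_{A/I_g}(\cZ) \le 1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:count}]
An affine subspace of dimension $n-2$ contains $O(R^{n-2})$ lattice points of
$[-R,R]^n$.
Combine this with Theorem~\ref{thm:main}(i),(ii) and the injectivity of
$\cZ \mapsto g(\cZ)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:annihilator}]
Let $P_1 \to P_0$ be the minimal presentation of a generic $M \in \cZ$.
By additivity, the direct sum of $t$ copies of it has maximal rank.
Hence $\cZ_t = \cZ(P_1^t,P_0^t)$.
Let $f\df P_1^t \to P_0^t$ be generic, and put $J := I_{\cZ_t}$.
We have $\dim \Ker(f) = \bil{tg,I_g}$, so $I_g$ annihilates $\Coker(f)$ by
Lemma~\ref{lem:equality}(i).
With Theorem~\ref{thm:P13} this gives $I_g \subseteq J$.

The right modules $A$ and $A/J$ are direct sums of modules of dimension at
most $m$.
For $t \ge s_A$ we therefore have $d(tg,A) = d(tg,A/J) = 0$.
Since $J$ annihilates $\Coker(f)$, the maps $f$ and $(A/J)(f)$ have isomorphic
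cokernels.
By \eqref{eq:euler},
$$
\varphi(tg,A) - \bil{tg,A} = \varphi(tg,A/J) - \bil{tg,A/J}.
$$
In other words, $\varphi(g,A) = \bil{g,J} + \varphi(g,A/J)$.
So $J$ is contained in a $g$-maximal right ideal, and $J \subseteq I_g$.
\end{proof}


\section{Examples}\label{sec:examples}


\subsection{Monomial algebras}
Let $A = KQ/J$, where the admissible ideal $J$ is generated by paths.
The set $\cB$ of paths outside $J$ is a basis of $A$, and it is closed under
taking subpaths.
The modules $P_1 = \bigoplus_a Ae_{i_a}$ and $P_0 = \bigoplus_b Ae_{j_b}$ have
the bases
$$
V_1 := \{ (p,a) \mid p \in \cB \cap Ae_{i_a} \}
\text{\quad and \quad}
V_0 := \{ (q,b) \mid q \in \cB \cap Ae_{j_b} \}.
$$
Let $\Gamma$ be the bipartite graph on $V_1 \sqcup V_0$ in which $(p,a)$ and
$(q,b)$ are joined if $q = pw$ for some path $w$.
We say that this edge has \emph{colour} $(a,w,b)$, and its \emph{length} is
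the length of $w$.
Distinct edges of the same colour are disjoint.
Let $\nu$ be the largest size of a matching in $\Gamma$.
The following formula implies Theorem~\ref{thm:monomial}.

\begin{Thm}
We have $r(P_1^t,P_0^t) = t\nu$ for all $t \ge 1$.
\end{Thm}

\begin{proof}
Homomorphisms $Ae_i \to Ae_j$ are right multiplications by elements of
$e_iAe_j$.
So the matrix of the general element of $\Hom_A(P_1,P_0)$ has an indeterminate
$x_c$ at each edge of colour $c$, and it has zeros elsewhere.
Likewise, the matrix of a map $P_1^t \to P_0^t$ consists of
$t \times t$ blocks which vanish outside the edges.
By K\"onig's theorem there are $\nu$ vertices which meet all edges.
Hence $r(P_1^t,P_0^t) \le t\nu$, and it remains to show $r(P_1,P_0) \ge \nu$.

Order the colours by increasing length, breaking ties arbitrarily.
Go through them in this order, and each time select all edges of the current
colour which are disjoint from the edges selected before.
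This produces a matching $\cM$ to which no edge can be added.

\noindent
{\bf Claim 1}: $r(P_1,P_0) \ge |\cM|$.

Consider the minor on the vertices covered by $\cM$.
It is a signed sum of monomials, one for each perfect matching $\cM'$ of these
vertices.
Let $\cM' \ne \cM$, and let $c$ be the first colour in which the two matchings
differ.
The edges of colour $c$ in $\cM'$ are disjoint from all edges of earlier
colours in $\cM$, so they were selected.
Thus $\cM'$ has fewer edges of colour $c$ than $\cM$.
It follows that the monomial of $\cM$ does not cancel, and the minor is a
non-zero polynomial.

\noindent
{\bf Claim 2}: $|\cM| = \nu$.

List the edges $\varepsilon_1,\varepsilon_2,\ldots$ of $\cM$ in the order of
selection.
Then $\varepsilon_i$ has minimal length among all edges disjoint from
$\varepsilon_1,\ldots,\varepsilon_{i-1}$.
Suppose that a matching $\cM'$ of size $\nu$ contains
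$\varepsilon_1,\ldots,\varepsilon_{i-1}$ but not $\varepsilon_i$.
Let $(p,a)$ and $(q,b)$ be the ends of $\varepsilon_i$.
At least one of them is covered by $\cM'$.
If exactly one is covered, replace the edge covering it by $\varepsilon_i$.

Otherwise, $\cM'$ joins $(p,a)$ to some $(q',b')$, and it joins some $(p',a')$
to $(q,b)$.
The latter edge is at least as long as $\varepsilon_i$.
As $p$ and $p'$ are both left factors of $q$, it follows that $p'$ is a left
factor of $p$, and hence of $q'$.
So $(p',a')$ and $(q',b')$ are joined in $\Gamma$.
Replace the two edges of $\cM'$ by this edge and $\varepsilon_i$.

In both cases we obtain a matching of size $\nu$ containing
$\varepsilon_1,\ldots,\varepsilon_i$.
By induction, $\cM$ is contained in a matching of size $\nu$, and it must be
equal to it.
\end{proof}

\subsection{$E$-tame algebras and one-point coextensions}
To prove (ii) $\implies$ (i) in Theorem~\ref{thm:tame}, we construct a single
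module with non-zero maps to all generic members of a family.
This is an analogue of Raynaud's semistable vector bundles without a theta
divisor \cite{R82}.

\begin{proof}[Proof of Theorem~\ref{thm:tame}]
Choose $(P_1,P_0)$ with $g$-vector $g$ and without common non-zero direct
summand.
Put $H := \Hom_A(P_1,P_0)$, and write $M_f := \Coker(f)$ for $f \in H$.

(i) $\implies$ (ii):
We follow \cite{DF15, F23}.
The vanishing of $E(f,f')$ is an open condition.
So for each $t$ there are $f_1,\ldots,f_t \in H$ with $E(f_i,f_j) = 0$ for all
$i \ne j$.
Consider the morphism
\begin{align*}
\Aut_A(P_0^t) \times H^t \times \Aut_A(P_1^t) &\to \Hom_A(P_1^t,P_0^t)
\\
(u,f_1',\ldots,f_t',v) &\mapsto u(f_1' \oplus \cdots \oplus f_t')v.
\end{align*}
The image of its differential at $(1,f_1,\ldots,f_t,1)$ contains all diagonal
blocks, and in position $(i,j)$ with $i \ne j$ it contains
$\End_A(P_0)f_j + f_i\End_A(P_1) = H$.
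Hence the morphism is dominant, and $k(tg,X) \ge t \cdot k(g,X)$.
For large $t$ the left hand side equals $t \cdot \varphi(g,X)$ by
Corollary~\ref{cor:multiples}(i).
Thus $d(g,X) = 0$.

(ii) $\implies$ (i):
Assume that (ii) holds and that $g$ is not tame.
The space $E(f',f)$ is the cokernel of $\Hom_A(f',M_f)$.
The natural isomorphism $D\Hom_A(P,M) \cong DM \otimes_A P$ for projective $P$
identifies its dual with $\Ker (DM_f)(f')$.
So for all $f \in H$ we have
$$
\varphi(g,DM_f) = k(g,DM_f) > 0.
$$
Regard $DM_f$ as the submodule of $DP_0$ which annihilates the image of $f$.
Then $H$ is covered by the projections of the finitely many closed sets
$$
\{ (f,U) \in H \times \Gr_\gamma(DP_0) \mid U \subseteq DM_f \}
\text{\quad with } g \cdot \gamma > 0.
$$
For one such $\gamma$, this set has an irreducible component $\Omega$ which
dominates $H$.
Let $T$ be the closure of the image of $\Omega$ in $\Gr_\gamma(DP_0)$.
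It is an irreducible projective variety, say of dimension $p$.
Fix a projective embedding of $T$.

The tautological bundle $\cU$ on $T$ is a bundle of right $A$-modules, and
$\cU e_i$ has rank $\gamma_i$.
Therefore $X_\ell := H^0(T,\cU(\ell))$ is a right $A$-module.
The leading terms of the Hilbert polynomials of the bundles $\cU e_i$ give
$$
\bil{g,X_\ell} = (g \cdot \gamma) \deg(T) \frac{\ell^p}{p!} + O(\ell^{p-1}).
$$
Choose $\ell$ with $\bil{g,X_\ell} > 0$, and let $X$ be a $g$-maximal
submodule of $X_\ell$.
Then $X \ne 0$ and $\varphi(g,X) = \bil{g,X}$.
By (ii) and \eqref{eq:euler} we get $X \otimes_A M_f = 0$ for all $f$ in a
dense open subset $H^\circ$ of $H$.

On the other hand, a non-zero section in $X$ has no zeros on some dense open
subset $T^\circ$ of $T$.
Since $\Omega$ is irreducible and dominates both $H$ and $T$, it contains a
point $(f,U) \in H^\circ \times T^\circ$.
Evaluating sections at the point $U$ gives a non-zero homomorphism
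$X \to U \subseteq DM_f$.
This contradicts
$$
\Hom_A(X,DM_f) \cong D(X \otimes_A M_f) = 0.
$$

(ii) $\iff$ (iii):
Put $B := [X]A$, let $e_0$ be the new primitive idempotent, and let
$Y := e_0B = K \oplus X$.
As a right module, $B = Y \oplus A$.
Since $Ae_0 = 0$, we have $d_B((c,g),A) = d_A(g,A)$.
The proper submodules of $Y$ are the submodules of $X$, so
$$
\varphi_B((c,g),Y) = \max\{ c + \bil{g,X},\; \varphi_A(g,X) \}.
$$
Consider the pair of projective $B$-modules with $g$-vector $(c,g)$ and
without common summand.
For $c \le 0$, the linear maps which its homomorphisms induce on $Y$ are the
maps $X(f)$ with $f \in H$, followed by the inclusion into
$K^{-c} \oplus (X \otimes_A P_0)$.
For $c > 0$, they are the maps
$$
(y,X(f))\df K^c \oplus (X \otimes_A P_1) \to X \otimes_A P_0,
$$
where $f \in H$ and $y$ is an arbitrary linear map.
In the second case the generic cokernel has dimension
$\max\{0,k_A(g,X) - \bil{g,X} - c\}$.
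In both cases we obtain
$$
k_B((c,g),Y) = \max\{ c + \bil{g,X},\; k_A(g,X) \}.
$$
Consequently,
$$
d_B((c,g),B) \le d_A(g,A) + d_A(g,X),
$$
with equality for $c \le 0$.
This proves the equivalence.
\end{proof}

\subsection{Codimension two is optimal}\label{subsec:sharp}
Like the example in \cite[Section~4.4]{BS26}, ours rests on the space of
alternating $3 \times 3$ matrices.

Let $n \ge 2$.
The quiver $Q$ has vertices $1,\ldots,n$, three loops $a_1,a_2,a_3$ at $1$,
and three arrows $b_{j1},b_{j2},b_{j3}\df j \to 1$ for each $j \ge 2$.
Let $A$ be the quotient of $KQ$ by the relations
$$
a_ia_k, \quad a_ib_{2i}, \quad a_ib_{2k} + a_kb_{2i}, \quad
a_ib_{j2}, \quad a_ib_{j3}
\qquad (1 \le i,k \le 3,\; j \ge 3).
$$
Let $V$ be the span of the loops.
Then $P(1) = Ke_1 \oplus V$.
We identify $\rad^2 P(2)$ with $\bigwedge^2 V$ by
$a_ib_{2k} \mapsto a_i \wedge a_k$, and for $j \ge 3$ we identify
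$\rad^2 P(j)$ with $V$ by $a_ib_{j1} \mapsto a_i$.

Choose $u_3,\ldots,u_n \in \N$, and put $u_2 := 1$ and
$u := u_2 + \cdots + u_n$.
Define
$$
P_1 := P(1)^u
\text{\quad and \quad}
P_0 := \bigoplus_{j=2}^n P(j)^{u_j}.
$$
For a map $f\df P_1 \to P_0$, the coefficients of the arrows $b_{jk}$ form
linear maps $F_{jk}\df K^u \to K^{u_j}$.

\noindent
{\bf Claim 1}: No map $f\df P_1 \to P_0$ is injective.

\begin{proof}
On $\rad(P_1) = V \otimes K^u$ the map $f$ is given by
$$
v \otimes z \mapsto
\Big( v \wedge \sum_k F_{2k}(z)a_k,\; (v \otimes F_{j1}(z))_{j \ge 3} \Big).
$$
Since $u > u_3 + \cdots + u_n$, some $z \ne 0$ is killed by all $F_{j1}$ with
$j \ge 3$.
Now take $v \ne 0$ with $v \wedge \sum_k F_{2k}(z)a_k = 0$.
\end{proof}

\noindent
{\bf Claim 2}: There is an injective map $P_1^2 \to P_0^2$.

\begin{proof}
For $j \ge 3$, right multiplication by $b_{j1}$ embeds $P(1)$ into $P(j)$.
So it suffices to show that
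$$
P(1)^2 \to P(2)^2, \qquad
(x,y) \mapsto (xb_{21} + yb_{22},\; xb_{22} + yb_{23})
$$
is injective.
If $(x,y)$ lies in the kernel, then the coefficients of $e_1$ in $x$ and $y$
vanish.
Write $x = \sum_i x_ia_i$ and $y = \sum_i y_ia_i$.
The equation $x \wedge a_1 + y \wedge a_2 = 0$ gives $x_2 = y_1$ and
$x_3 = y_3 = 0$.
The equation $x \wedge a_2 + y \wedge a_3 = 0$ gives $x_1 = y_1 = 0$ and
$y_2 = x_3$.
Hence $x = y = 0$.
\end{proof}

\noindent
{\bf Claim 3}: A generic $f\df P_1 \to P_0$ is the minimal presentation of an
indecomposable module.

\begin{proof}
The maps $F_{jk}$ form a representation $F$ of the quiver with three arrows
$1 \to j$ for each $j \ge 2$, and every representation with dimension vector
$(u,u_2,\ldots,u_n)$ arises in this way.
Write $K^u = \bigoplus_j K^{u_j}$, with projections $p_j$.
Let $T_1$ be the identity of $K^u$, and let $T_2,T_3$ generate the algebra
$\End_K(K^u)$.
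For $F_{jk} = p_jT_k$, an endomorphism $(\psi_1,\ldots,\psi_n)$ of $F$
satisfies
$$
(\psi_2 \oplus \cdots \oplus \psi_n)T_k = T_k\psi_1
\qquad (k = 1,2,3),
$$
so it is a scalar.
By semicontinuity, $F$ has only scalar endomorphisms for generic $f$.

A non-trivial direct sum decomposition of the $2$-complex $f$ would induce one
of $F$.
Thus a generic $f$ is an indecomposable $2$-complex.
Its image lies in $\rad(P_0)$ and $P_0 \ne 0$, so it is the minimal
presentation of an indecomposable module.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
By Claim~3 and Theorem~\ref{thm:P13}, the component $\cZ := \cZ(P_1,P_0)$ is
indecomposable, and its generic module has a minimal presentation
$P_1 \to P_0$.
In particular,
$$
g(\cZ) = (u,-1,-u_3,\ldots,-u_n).
$$
Claims~1 and 2 show that $(P_1,P_0)$ is not additive.
By Theorem~\ref{thm:BS26}, $\cZ$ does not reduce to projective dimension at
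most one.
Finally, there are $\binom{R+n-3}{n-2}$ tuples $(u_3,\ldots,u_n)$ with
$u \le R$.
\end{proof}

\noindent{\bf Remark}:
Let $n = 2$, and let $M$ be the cokernel of a generic map $P(1) \to P(2)$.
By Theorem~\ref{thm:BS25} and the claims above, $M$ is $\tau$-regular and
$M^2$ is not.
Let $I$ be the annihilator of $M$.
As $M$ is generated by the one-dimensional space $e_2M$, we have
$M \cong (A/I)e_2$.
So $IM = 0$, and $M$ is even projective over $A/I$.
This shows that Theorem~\ref{thm:classes} needs the stronger condition
$I \otimes_A M = 0$.


\end{document}
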